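\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Lap}{\Delta}
\newcommand{\D}{\nabla}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Riem}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ein}{\mathcal{G}}
\newcommand{\bg}{\bar{g}}

\begin{document}

\title[Stability of Schwarzschild--anti-de Sitter metrics]{The stability inequality for Schwarzschild--anti-de Sitter metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the index and the nullity of the Riemannian Schwarzschild--anti-de Sitter metrics in all dimensions and for all masses. They are strictly stable, except that a spherical black hole has a one-dimensional kernel at the critical mass and exactly one negative mode below it. This proves a conjecture of Chru\'sciel, Delay and Klinger. For an arbitrary positive Einstein horizon, the same conclusion holds if and only if the Ricci-flat cone over the horizon is stable. The main step is an explicit Hardy inequality for the scalar modes. It also rules out growing scalar modes of the Lorentzian Schwarzschild--anti-de Sitter and Schwarzschild--de Sitter black holes in every dimension, a problem left open by Kodama and Ishibashi.
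\end{abstract}

\maketitle

\section{Introduction}

This article is about the stability inequality for the Schwarzschild--anti-de Sitter metrics. On a complete Einstein manifold $(X,g)$ we consider the quadratic form
\begin{equation}\label{Q}
Q(h)=\int_X\abs{\D h}^2-2\Riem(h,h),\qquad \Riem(h,h)=R_{ijkl}h_{ik}h_{jl},
\end{equation}
on symmetric 2-tensors, and the associated self-adjoint operator $\Lap_E=\D^*\D-2\Riem$ on $L^2$. The \emph{index} of $g$ is the number of negative eigenvalues of $\Lap_E$, counted with multiplicity, and the \emph{nullity} is the dimension of its kernel. We call $g$ \emph{nondegenerate} if the nullity is zero, and \emph{strictly stable} if $Q(h)\geq c\int\abs{h}^2$ for some $c>0$.\\

Let $(\Sigma^n,\gamma)$, $n\geq 2$, be a closed connected Einstein manifold with $\Rc(\gamma)=(n-1)K\gamma$ and $K\in\{-1,0,1\}$. The Riemannian Schwarzschild--anti-de Sitter metric, or Kottler metric, with \emph{horizon} $\Sigma$ and \emph{horizon radius} $s$ is
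\begin{equation}\label{kottler}
g_s=\frac{dr^2}{V}+Vdt^2+r^2\gamma,\qquad V=K+r^2-\frac{2m}{r^{n-1}},\qquad 2m=s^{n-1}(s^2+K).
\end{equation}
Here $r\geq s$, we require $(n+1)s^2+(n-1)K>0$, and $t$ has period $4\pi/V'(s)$. Then $g_s$ is a smooth conformally compact metric on $X=\RR^2\times\Sigma$ with $\Rc=-(n+1)g_s$. Note that $X$ has dimension $n+2$. For $K=1$ the period is largest at the \emph{critical radius}
\begin{equation}
s_c=\sqrt{\tfrac{n-1}{n+1}}.
\end{equation}
Three questions lead to the spectrum of $\Lap_E$ for these metrics.

\subsection{Motivation I: Poincar\'e--Einstein fillings}
A nondegenerate conformally compact Einstein metric can be deformed so as to fill every nearby conformal class at infinity \cite[Thm.~A]{Lee}. Nondegeneracy is also the hypothesis under which Anderson, Chru\'sciel and Delay construct infinite-dimensional families of static black holes \cite{ACD}. This led to the following conjecture.

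\begin{conj}[Chru\'sciel--Delay--Klinger \cite{CDK}]\label{conj}
If $\Sigma$ has constant sectional curvature, then $g_s$ is nondegenerate unless $K=1$ and $s=s_c$.
\end{conj}

The conjecture is proved in \cite{CDK} for $n=2$. For $n\geq 3$ it is known in restricted ranges of the mass \cite{ACD,CDK,Kl}. The obstacle is the scalar part of the linearized equation, for which \cite{CDK} gives numerical evidence.

\subsection{Motivation II: The negative mode}
Gross, Perry and Yaffe found a negative mode of the Ricci-flat Schwarzschild metric \cite{GPY}. Recent instability theorems in the Ricci-flat case include \cite{BO,De,Oz}. In the presence of a negative cosmological constant, the thermodynamic picture of Hawking and Page \cite{HP} predicts one negative mode for $s<s_c$ and none for $s>s_c$. Prestidge confirmed this numerically for spherically symmetric variations in dimension four \cite{Pr}. A proof has to exclude further negative modes without symmetry.

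\subsection{Motivation III: Mode stability of black holes}
Kodama and Ishibashi reduced the linearized Einstein equation on the Lorentzian versions of \eqref{kottler} to master equations of tensor, vector and scalar type \cite{KI1,KI2}. They proved mode stability of the Schwarzschild black hole in all dimensions \cite{IK1}. With a cosmological constant they settled the tensor and vector modes, but the scalar modes only for $n=2$ in the anti-de Sitter case and for $n\leq 4$ in the de Sitter case; see \cite{KI2} and the survey \cite{IK2}. There is ample numerical evidence in higher dimensions \cite{KZ1,KZ2,Ki}, but we are not aware of a proof that covers all dimensions and masses.

\subsection{Heuristics about the scalar modes}
Our argument resembles the one that Hall, Haslhofer and Siepmann used for Ricci-flat cones \cite{HHS}. There one expands a variation along the link, uses the gauge condition to remove cross terms, and compares what is left with a Hardy inequality in the radial variable. Following them, we use such an inequality for the tensor modes and for very large black holes, and detect instability by enlarging one factor of a product at the expense of the other.

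On a cone, scale invariance dictates that the Hardy weight comes from a power of $r$. Powers of $r$ also suffice for the tensor modes of $g_s$. For the scalar modes of a very large black hole, however, a constant master function has almost zero energy, so a useful Hardy weight must be small where $V$ is large. This suggests a rational function of $V$. Section \ref{sechardy} contains a choice for which the remainder factors completely.

\subsection{The results}
Our first theorem proves Conjecture \ref{conj} and answers the question in Motivation II.

\begin{theorem}\label{thm1}
Let $n\geq 2$ and let $\Sigma$ have constant sectional curvature.
\begin{enumerate}
\item If $K\leq 0$, or if $K=1$ and $s>s_c$, then $g_s$ is strictly stable.
\item If $K=1$ and $s=s_c$, then $g_s$ has index $0$ and nullity $1$.
\item If $K=1$ and $s<s_c$, then $g_s$ has index $1$ and nullity $0$.
\end{enumerate}
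\end{theorem}

For a general Einstein horizon, let $\nu(\Sigma)$ be the smallest eigenvalue of the operator $\Lap_E$ of $\gamma$ on transverse-traceless (TT) tensors, with $\nu(\Sigma)=\infty$ if there are none.

\begin{theorem}\label{thm2}
The conclusions of Theorem \ref{thm1} hold for every Einstein horizon with
\begin{equation}\label{linkcond}
\nu(\Sigma)\geq-\tfrac{(n-1)^2}{4}\quad\text{if }K=1,\qquad\qquad \nu(\Sigma)\geq 0\quad\text{if }K\leq 0.
\end{equation}
If $K=1$ and \eqref{linkcond} fails, then the index of $g_s$ tends to infinity as $s\to 0$, and $g_s$ is degenerate for a sequence of radii tending to $0$.
\end{theorem}

For $K=1$, condition \eqref{linkcond} is equivalent to stability of the Ricci-flat cone over $\Sigma$ \cite{Kr}. Its role for the tensor modes of black holes was discovered by Gibbons and Hartnoll \cite{GH,Ha}. By the computations in \cite{HHS}, the first alternative of Theorem \ref{thm2} applies to $\CC P^2$, and the second to $S^2\times S^2$ and to the Page metric.\\

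Concerning Motivation III we prove the following. The boundary conditions are spelled out in Section \ref{seclor}.

\begin{theorem}\label{thm3}
Let $n\geq 2$. On a non-extremal Schwarzschild--anti-de Sitter or Schwarzschild--de Sitter black hole of dimension $n+2$, every exponentially growing scalar mode with angular momentum $l\geq 2$ is pure gauge. In the anti-de Sitter case the same holds for any Einstein horizon and every nonconstant eigenfunction other than a first spherical harmonic.
\end{theorem}

The article is arranged as follows. Section \ref{secbasic} sets up the spectral theory and the mode decomposition. Section \ref{secends} treats very large and very small black holes, and Section \ref{sectv} the tensor and vector modes. In Section \ref{secmaster} we derive the scalar master equation, and in Section \ref{sechardy} we prove the Hardy inequality. Section \ref{secscalar} determines the scalar part of the kernel. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{secindex}, and Theorem \ref{thm3} in Section \ref{seclor}.

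\section{Basic facts about Kottler metrics}\label{secbasic}

Write $g=\bg+r^2\gamma$, where $\bg$ is the metric on the base $B=\RR^2$. For later use we allow
\begin{equation}
V=K+\sigma r^2-\mu,\qquad \mu=2mr^{1-n},\qquad \sigma=\pm1,
\end{equation}
so that $\Rc=-(n+1)\sigma g$. Except in Sections \ref{secmaster}, \ref{sechardy} and \ref{seclor} we have $\sigma=1$. The area element of $\bg$ is $dr\,dt$, and on $B$ we have $\abs{\D r}^2=V$ and $\D^2r=\tfrac12V'\bg$. Furthermore,
\begin{equation}\label{Vid}
rV'-2V=(n+1)\mu-2K,\qquad r^2V''+(n-2)rV'-2(n-1)V=-2(n-1)K.
\end{equation}
The base has curvature $-V''/2$, mixed planes have curvature $-V'/2r$, and the vertical part of the curvature tensor is $r^2(R(\gamma)_{ijkl}-V(\gamma_{ik}\gamma_{jl}-\gamma_{il}\gamma_{jk}))$.

We will use two inequalities. Expanding $\int\abs{\D u+\alpha\D\log r\otimes u}^2\geq0$ gives the Hardy inequality
\begin{equation}\label{hardy}
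\int_X\abs{\D u}^2\geq\int_X\alpha\big[(n-1-\alpha)K+(n+1-\alpha)r^2+\alpha\mu\big]\frac{\abs{u}^2}{r^2}
\end{equation}
for every $\alpha\in\RR$ and every tensor $u\in H^1$. Expanding $\int\tfrac12\abs{\D_ih_{jk}-\D_jh_{ik}}^2+\abs{\div h}^2\geq 0$ gives Koiso's inequality \cite{Ko}
\begin{equation}\label{koiso}
Q(h)\geq\int_X(n+1)\abs{h}^2-\Riem(h,h).
\end{equation}

\begin{lemma}\label{lemspec}
The essential spectrum of $\Lap_E$ lies in $[n,\infty)$, and the min-max values of $Q$ depend continuously on $s$.
\end{lemma}

\begin{proof}
The sectional curvatures tend to $-1$, so $\Riem(h,h)\leq(1+o(1))\abs{h}^2$ as $r\to\infty$. The first claim now follows from \eqref{koiso}. For the second, put $x=r/s$, $\theta=tV'(s)/2$, $V_0=x^2-x^{1-n}$ and $q=(x^{n-1}-1)/(x^{n+1}-1)$. Then
\begin{equation*}
g_s=\frac{s^2}{s^2+Kq}\,\frac{dx^2}{V_0}+\frac{s^2(s^2+Kq)}{(s^2+Kq(1))^2}\,\frac{4V_0\,d\theta^2}{(n+1)^2}+s^2x^2\gamma.
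\end{equation*}
The two coefficients involving $q$ are smooth in $x\geq1$ and agree at $x=1$. They are bounded together with all their $x\partial_x$-derivatives, and continuous in $s$ with respect to these bounds. Hence $g_s$ is a family of metrics on a fixed manifold that is continuous in the uniform $C^2$ topology. So $Q$ and the $L^2$ norm vary continuously as quadratic forms on $H^1$.
\end{proof}

The kernel of $\Lap_E$ is finite-dimensional. By \cite[Thm.~C and Prop.~D]{Lee}, its elements are $O(r^{-\delta})$ together with all covariant derivatives, for every $\delta<n+1$. We fix
\begin{equation}\label{delta}
\delta=n+\tfrac34.
\end{equation}
The trace and the divergence intertwine $\Lap_E$ with the positive operators $\D^*\D+2(n+1)$ and $\D^*\D+(n+1)$, respectively. Thus every eigentensor with nonpositive eigenvalue is TT. In particular, the elements of the kernel solve the linearized Einstein equation.

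\begin{lemma}\label{lemgauge}
If $h\in\ker\Lap_E$ and $h=\Lie_\xi g$ for a smooth vector field with $\abs{\xi}=O(r^{2-\delta})$, then $h=0$.
\end{lemma}

\begin{proof}
Since $\div h=0$, the integral of $\abs{h}^2$ over $\{r\leq R\}$ equals a boundary term of size $O(R^{n+1}R^{-\delta}R^{2-\delta})=O(R^{3/2-n})$.
\end{proof}

Finally, we recall the mode decomposition \cite{KI1,KI2}. Let $Y$, $Z$ and $\chi$ run through orthonormal eigenbases of functions, coclosed 1-forms and TT tensors on $\Sigma$:
\begin{equation}
-\Lap_\gamma Y=\lambda Y,\qquad \D^*\D Z=(\beta+(n-1)K)Z,\qquad \Lap_E^\gamma\chi=\nu\chi.
\end{equation}
We have $\int\abs{\Lie_Z\gamma}^2=2\beta$, so $\beta\geq0$ with equality only for Killing fields. We put
\begin{equation}
A=\lambda-nK.
\end{equation}
The traceless Hessian of $Y$ has squared $L^2$ norm $\tfrac{n-1}{n}\lambda A$. So if $\lambda>0$, then $A\geq0$, and equality forces $K=1$ and $\D^2Y=-Y\gamma$. Writing $a\vee Z=a\otimes Z+Z\otimes a$, the \emph{tensor}, \emph{vector} and \emph{scalar} modes are
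\begin{align}
h&=ur^2\chi,\label{tmode}\\
h&=r^2(a\vee Z+b\Lie_Z\gamma),\label{vmode}\\
h&=Yk+r^2\big(a\vee dY+2wY\gamma+2b\D^2_\gamma Y\big).\label{smode}
\end{align}
Here $u,b,w$ are functions, $a$ is a 1-form and $k$ is a symmetric 2-tensor, all on $B$. We set $b=0$ if $\beta=0$ in \eqref{vmode} or if $\lambda A=0$ in \eqref{smode}, and $a=0$ if $\lambda=0$.

These spaces are mutually orthogonal and span a dense subspace of $L^2$. Each is invariant under $\Lap_E$, because on the Einstein manifold $\Sigma$ the Lichnerowicz Laplacian commutes with the trace, the divergence and their adjoints. Hence the projection of an element of the kernel to any of these spaces lies again in the kernel. Its coefficients satisfy
\begin{equation}\label{decay}
u,\,b,\,w,\,k=O(r^{-\delta}),\qquad a=O(r^{-\delta-1}),
\end{equation}
together with their covariant derivatives on $B$.

\section{Very large and very small black holes}\label{secends}

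In this section $\Sigma$ is an arbitrary Einstein horizon. Put $\omega=\mu/r^2$ and
\begin{equation}
E=\tfrac12\bg-\tfrac1nr^2\gamma.
\end{equation}
The tensor $E$ enlarges the base and shrinks the horizon, like the variation used for products in \cite{HHS}. Apart from the Weyl tensor of $\gamma$, whose contribution is bounded by $Cr^{-2}$ and annihilates $E$, the curvature operator of $g$ is diagonal. Its sectional curvatures on base, mixed and vertical planes are $-1+\tfrac{n(n-1)}{2}\omega$, $-1-\tfrac{n-1}{2}\omega$ and $-1+\omega$. The eigenvalues of this part of $\Riem$ on traceless tensors are the negatives of these three numbers and, on $E$, the number
\begin{equation}\label{topeig}
1+\tfrac12(n+2)(n-1)\omega.
\end{equation}

\begin{lemma}\label{lemlarge}
For $s$ sufficiently large, $g_s$ is strictly stable.
\end{lemma}

\begin{proof}
The form $Q$ splits into the trace part and the traceless part, and $Q(fg)=(n+2)\int\abs{\D f}^2+2(n+1)f^2$. So let $h$ be traceless. For large $s$ we have $\omega>0$, and \eqref{topeig} is the largest of the four eigenvalues. Using \eqref{hardy} with $\alpha=n+1$, respectively \eqref{koiso}, we obtain
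\begin{align*}
Q(h)&\geq\int_X\big(-2+(n+3)\omega-Cr^{-2}\big)\abs{h}^2,\\
Q(h)&\geq\int_X\big(n-\tfrac12(n+2)(n-1)\omega-Cr^{-2}\big)\abs{h}^2,
\end{align*}
where $C$ depends only on $\Sigma$. Multiply the first line by $\tfrac12(n+2)(n-1)$ and the second by $n+3$, and add. The terms with $\omega$ cancel, and the constant terms add up to $2(n+1)$. Since $r\geq s$, the claim follows.
\end{proof}

\begin{lemma}\label{lemsmall}
If $K=1$ and $s^2<\frac{(n-1)(n+3)}{(n+1)(n+5)}$, then $g_s$ has index at least $1$.
\end{lemma}

\begin{proof}
Consider $h=r^{-n-2}E\in H^1$. In an adapted orthonormal frame, with horizontal index $a$ and vertical indices $i,j$, the only nonzero components of $\D E$ are
\begin{equation*}
\D_iE_{aj}=\D_iE_{ja}=\abs{E}^2\delta_{ij}\D_a\log r,\qquad\text{where }\abs{E}^2=\tfrac{n+2}{2n}.
\end{equation*}
Thus $\abs{\D h}^2=(n+2)(n+3)Vr^{-2}\abs{h}^2$. By \eqref{topeig}, $Q(h)$ is a positive multiple of
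\begin{multline*}
\int_s^\infty\Big[(n+1)(n+4)+\frac{(n+2)(n+3)}{r^2}-2(n+1)(n+2)\omega\Big]r^{-n-4}dr\\
=s^{-n-3}\Big[\frac{n+1}{n+3}-\frac{n-1}{(n+5)s^2}\Big],
\end{multline*}
which is negative in the stated range.
\end{proof}

\section{Tensor and vector modes}\label{sectv}

\begin{lemma}\label{lemtensor}
If \eqref{linkcond} holds, then the kernel of $\Lap_E$ contains no nonzero tensor mode. If $K=1$ and \eqref{linkcond} fails, then the index of $g_s$ tends to infinity as $s\to0$.
\end{lemma}

\begin{proof}
For $h=ur^2\chi$ we have, with norms of $\chi$ taken with respect to $\gamma$,
\begin{align*}
\abs{\D h}^2&=\abs{\D u}^2\abs{\chi}^2+\tfrac{u^2}{r^2}\big(\abs{\D\chi}^2+2V\abs{\chi}^2\big),\\
\Riem(h,h)&=\tfrac{u^2}{r^2}\big(\Riem_\gamma(\chi,\chi)+V\abs{\chi}^2\big).
\end{align*}
Therefore
\begin{equation}\label{Qtensor}
Q(h)=\int_B\Big(\abs{\D u}^2+\nu\frac{u^2}{r^2}\Big)r^n\,dr\,dt.
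\end{equation}
If $\nu\geq0$, this is positive unless $u$ is constant, and a constant $u$ is in $L^2$ only if it is zero. If $K=1$ and $\nu\geq-(n-1)^2/4$, then \eqref{Qtensor} is positive for $u\neq0$ by \eqref{hardy} with $\alpha=(n-1)/2$.

Now let $K=1$ and $\nu<-(n-1)^2/4$. By the sharpness of the Hardy inequality on the half-line, there is $f\in C_c^\infty(0,\infty)$ with $\int(f'^2+\nu f^2r^{-2})r^ndr<0$. Rescaling gives any number $N$ of such functions $f_i$ with disjoint supports. On the supports of $u_i=f_i(r/\sqrt s)$ we have $V\to1$ uniformly as $s\to0$. So for small $s$ the form \eqref{Qtensor} is negative definite on the span of the $u_i$.
\end{proof}

\begin{lemma}\label{lemvector}
The kernel of $\Lap_E$ contains no nonzero vector mode.
\end{lemma}

\begin{proof}
Let $h$ in \eqref{vmode} lie in the kernel. The vector field $\xi=bZ^\sharp$, where the index is raised with $\gamma$, is $O(r^{1-\delta})$. We have $h-\Lie_\xi g=r^2\hat a\vee Z$ with $\hat a=a-db=O(r^{-\delta})$. The mixed component of the linearized Einstein equation for this tensor is \cite{KI1,KI2}
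\begin{equation}
d^*(r^{n+2}d\hat a)+\beta r^n\hat a=0\qquad\text{on }B.
\end{equation}
Pair this with $\hat a$ and integrate over $\{r\leq R\}$. The boundary term is $O(R^{n+3-2\delta})=o(1)$, so $d\hat a=0$ and $\beta\hat a=0$.

If $\beta>0$, then $h=\Lie_\xi g$. If $\beta=0$, then $b=0$ and $a=df$. The oscillation of $f$ on the circle $\{r=R\}$ tends to zero, so we can normalize $f$ to be $O(r^{-\delta-1})$. Then $h=\Lie_{fZ^\sharp}g$. In both cases Lemma \ref{lemgauge} gives $h=0$.
\end{proof}

\section{The scalar master equation}\label{secmaster}

The computations in this section are local. They hold for $\sigma=\pm1$ and for either signature of $\bg$, and all operators refer to $\bg$ unless indicated otherwise. The resulting equation is a form of the master equation of Kodama and Ishibashi \cite{KI1}. We derive it because the proofs below also need the intermediate identities.

Let $h$ in \eqref{smode} solve the linearized Einstein equation, and let
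\begin{equation}\label{rwgauge}
\xi=Yr^2(a-db)^\sharp+b\D^\gamma Y.
\end{equation}
Then $h-\Lie_\xi g$ is again of the form \eqref{smode}, now with $a=b=0$. So it suffices to consider
\begin{equation}\label{rw}
h=Y(k+2wr^2\gamma).
\end{equation}

First we treat a general warped product $\bg+\rho^2\gamma$. The horizontal part of its Einstein tensor, including the cosmological term, is
\begin{equation}
\Ein=-\frac n\rho\big(\D^2\rho-\Lap\rho\,\bg\big)-\frac{n}{2\rho^2}\big((n-1)(K-\abs{\D\rho}^2)+(n+1)\sigma\rho^2\big)\bg.
\end{equation}
In terms of the Misner--Sharp mass $M=\tfrac12\rho^{n-1}(K+\sigma\rho^2-\abs{\D\rho}^2)$ we have
\begin{equation}\label{massid}
\D M=\frac{\rho^n}{n}\big(\Ein-\tr\Ein\,\bg\big)(\D\rho),\qquad \tr\Ein=\frac n\rho\Big(\Lap\rho-2\sigma\rho-\frac{2(n-1)M}{\rho^{n}}\Big).
\end{equation}
A dot will denote the derivative at $\eps=0$ along $(\bg+\eps k,\,\rho=r(1+\eps w))$. Put
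\begin{equation}
T=\tr k,\qquad J=k(\D r)-2r\D w,\qquad j=\langle J,\D r\rangle.
\end{equation}
Then
\begin{equation}\label{Mdot}
\dot M=\tfrac12r^{n-1}\big(j+(rV'-2V)w\big).
\end{equation}

Now we return to \eqref{rw}. The terms of the linearized Ricci tensor that contain derivatives of $Y$ are
\begin{equation*}
\frac{\lambda}{2r^2}Yk,\qquad \tfrac12\,\eta\vee dY,\qquad \lambda wY\gamma-\tfrac12\big(T+2(n-2)w\big)\D^2_\gamma Y,
\end{equation*}
where $\eta$ is the left hand side of \eqref{eq2} below. The remaining terms are $Y$ times the variation through warped products. These have no mixed part, and their vertical part is a multiple of $\gamma$. So the linearized Einstein equation gives (compare \cite{KI1,KI2})
\begin{align}
\dot\Ein+\frac{\lambda}{2r^2}\big(k-(T+2(n-1)w)\bg\big)&=0,\label{eq1}\\
\div k+\frac{n-2}{r}k(\D r)-\D T+\frac Tr\D r-2(n-1)\D w&=0\qquad\text{if }\lambda>0,\label{eq2}\\
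T+2(n-2)w&=0\qquad\text{if }\lambda A>0.\label{eq3}
\end{align}
We define the master function $P$ and the function $H$ by
\begin{equation}\label{defPH}
P=n\dot M+\lambda r^{n-1}w,\qquad H=\lambda+\tfrac n2(rV'-2V)=A+\tfrac{n(n+1)}{2}\mu.
\end{equation}

\begin{lemma}\label{lemids}
If $\lambda>0$, then
\begin{align}
\D P&=-\tfrac\lambda2r^{n-2}J,\label{id1}\\
r^{n-1}Hw&=P+\tfrac n\lambda r\langle\D r,\D P\rangle,\label{id2}\\
r^{1-n}\div(r^nJ)&=-\tfrac1n\big(HT+4(n-1)Aw\big).\label{id3}
\end{align}
In particular, if $P\equiv0$, then $k=0$ and $w=0$ wherever $HV\neq0$.
\end{lemma}

\begin{proof}
The first formula in \eqref{massid} and \eqref{eq1} give
\begin{equation*}
n\D\dot M=-\tfrac\lambda2r^{n-2}\big(k(\D r)+2(n-1)w\D r\big),
\end{equation*}
which is \eqref{id1}. By \eqref{Mdot} we have $P=\tfrac n2r^{n-1}j+r^{n-1}Hw$, and \eqref{id2} follows.

For \eqref{id3}, abbreviate $f_\ast=\langle\D f,\D r\rangle$. Equation \eqref{eq2} yields
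\begin{equation}\label{divk}
\langle\div k,\D r\rangle=-\tfrac{n-2}{r}j+2w_\ast+T_\ast-\tfrac VrT.
\end{equation}
Hence
\begin{align*}
(\Lap\rho)^{\textstyle\cdot}&=\Lap(rw)-\tfrac12V'T-\langle\div k,\D r\rangle+\tfrac12T_\ast\\
&=r\Lap w-\tfrac12T_\ast+\tfrac{n-2}{r}j+V'w+\big(\tfrac Vr-\tfrac{V'}{2}\big)T.
\end{align*}
By the second formula in \eqref{massid}, the trace of \eqref{eq1} reads
\begin{equation*}
(\Lap\rho)^{\textstyle\cdot}-rV''w-2(n-1)r^{-n}\dot M=\tfrac{\lambda}{2nr}\big(T+4(n-1)w\big).
\end{equation*}
Inserting \eqref{Mdot} and using \eqref{Vid}, we arrive at
\begin{equation}\label{lapw}
r\Lap w-\tfrac12T_\ast=\tfrac jr+\big(\tfrac{V'}{2}-\tfrac Vr+\tfrac{\lambda}{2nr}\big)T+\tfrac{2(n-1)}{nr}Aw.
\end{equation}
On the other hand, \eqref{divk} shows that
\begin{align*}
\div J&=\langle\div k,\D r\rangle+\tfrac12V'T-2w_\ast-2r\Lap w\\
&=-\tfrac{n-2}{r}j+\big(\tfrac{V'}{2}-\tfrac Vr\big)T-2\big(r\Lap w-\tfrac12T_\ast\big).
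\end{align*}
Together with \eqref{lapw} this is \eqref{id3}.

If $P\equiv0$, then the three identities give $J=0$, $Hw=0$ and $HT=0$ in turn. Where $HV\neq0$, the tensor $k$ is therefore traceless and annihilates the non-null vector $\D r$. Since $B$ is two-dimensional, $k=0$ there.
\end{proof}

Now suppose that $\lambda>0$, $A>0$ and $H>0$, and put
\begin{equation}\label{defz}
z=\frac{H}{(n-1)A},\qquad p=\frac2z-(n-2),\qquad W=\frac{r^{2-n}}{z^2}.
\end{equation}
From \eqref{defPH} we get
\begin{equation}\label{odes}
rz'=1-(n-1)z,\qquad rW'=(2-p)W,\qquad nrV'=2nV+2(H-\lambda).
\end{equation}
By \eqref{eq3}, the right hand side of \eqref{id3} equals $-\tfrac2npHw$. Eliminating $J$ and $w$ with \eqref{id1} and \eqref{id2}, we find $\div(r^2\D P)=\tfrac{\lambda p}{n}P+pr\langle\D r,\D P\rangle$. Equivalently,
\begin{equation}\label{master}
\div(W\D P)=\frac{\lambda p}{nr^2}\,WP.
\end{equation}
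For $n=2$ the potential is positive, which is the case settled in \cite{CDK,KI2}. For $n\geq3$ it is negative wherever $z>2/(n-2)$.

\section{A Hardy inequality}\label{sechardy}

The following identity is the main new ingredient. In the terminology of \cite{IK1}, it provides an explicit $S$-deformation of the scalar potential.

\begin{theorem}\label{thmhardy}
Let $\sigma=\pm1$, $\lambda>0$ and $A>0$. On a region where $V\geq0$ and $H>0$, define
\begin{equation}\label{kappaU}
\kappa=\frac{\lambda(1+z)}{nV+\lambda z},\qquad U=\Big(\frac{\lambda z}{r(nV+\lambda z)}\Big)^2\big(A+n\sigma r^2+\mu\big).
\end{equation}
Then every complex-valued $C^1$ function $f(r)$ satisfies
\begin{equation}\label{hardyid}
W\Big(V\abs{f'}^2+\frac{\lambda p}{nr^2}\abs{f}^2\Big)=W\Big(V\Big\lvert f'+\frac\kappa rf\Big\rvert^2+U\abs{f}^2\Big)-\Big(\frac{WV\kappa}{r}\abs{f}^2\Big)'.
\end{equation}
\end{theorem}

\begin{proof}
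After expanding the square, the claim becomes
\begin{equation*}
\frac{\lambda p}{nr^2}+\frac1W\Big(\frac{WV\kappa}{r}\Big)'-\frac{V\kappa^2}{r^2}=U.
\end{equation*}
By continuity we may assume $V>0$. Put $v=nV$ and
\begin{equation*}
S=\frac{1}{v\kappa}=\frac{1}{1+z}\Big(\frac1\lambda+\frac zv\Big).
\end{equation*}
Multiplying by $nr^2S^2$ and using $rW'=(2-p)W$, we have to show that
\begin{equation}\label{riccati}
\lambda pS^2-rS'+(1-p)S-\frac1v=\frac{nz^2}{(1+z)^2v^2}\big(A+n\sigma r^2+\mu\big).
\end{equation}
Insert $rv'=2v+2(H-\lambda)$. Then $(1+z)^2$ times the left hand side takes the form $c_0+c_1v^{-1}+c_2v^{-2}$. Using $pz=2-(n-2)z$, $rz'=1-(n-1)z$ and $H=(n-1)Az$, we compute
\begin{align*}
\lambda c_0&=p+rz'+(1-p)(1+z)=0,\\
c_1&=2pz-rz'+(3-p)z(1+z)-(1+z)^2=nz^2,\\
c_2&=\lambda pz^2+2z(1+z)(H-\lambda)=z^2\big(2(n-1)A+2H-n\lambda\big).
\end{align*}
Finally, $\lambda=A+nK$ and $2H=2A+n(n+1)\mu$ give
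\begin{align*}
nv+2(n-1)A+2H-n\lambda&=n^2(V-K)+nA+n(n+1)\mu\\
&=n\big(A+n\sigma r^2+\mu\big).
\end{align*}
This proves \eqref{riccati}.
\end{proof}

\begin{lemma}\label{lempos}
Let $\lambda>0$ and $A>0$. Then $H>0$ and $U>0$ in each of the following cases:
\begin{enumerate}
\item $\sigma=1$, the function $V$ is as in \eqref{kottler}, and $r\geq s$.
\item $\sigma=-1$, $K=1$, $m>0$, $\lambda\geq2n$, and $V(r)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (1) is clear if $m\geq0$. If $m<0$, then $K=-1$ and $\mu$ is increasing. So $H\geq H(s)=\lambda+\tfrac n2sV'(s)>0$ and $A+\mu\geq\lambda+n+s^2-1>0$. In case (2) we have $H>A>0$ and
\begin{equation*}
A-nr^2+\mu=\lambda-2n+nV+(n+1)\mu>0.\qedhere
\end{equation*}
\end{proof}

\section{Scalar modes in the kernel}\label{secscalar}

We return to the Riemannian metric $g_s$, with an arbitrary Einstein horizon. Let $h$ be a scalar mode in the kernel of $\Lap_E$. There are three cases. For horizons of constant curvature, the last two have been studied by other methods in \cite{CDK,Kl}.

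\begin{lemma}\label{lemgeneric}
If $\lambda>0$ and $A>0$, then $h=0$.
\end{lemma}

\begin{proof}
By \eqref{decay}, the vector field $\xi$ in \eqref{rwgauge} is $O(r^{2-\delta})$. The coefficients $k,w$ of $h-\Lie_\xi g$ are therefore $O(r^{2-\delta})$ as well. The function $P$ is smooth on $B$, and \eqref{id2} gives
\begin{equation}\label{Pode}
P+\tfrac n\lambda rV\partial_rP=O(r^{1/4}).
\end{equation}
Since $1/rV=O(r^{-3})$, Gronwall's inequality shows that $P$ is bounded. Hence $\partial_rP=O(r^{-11/4})$.

Multiply \eqref{master} by $P$, integrate over $\{r\leq R\}$, and apply Theorem \ref{thmhardy} along each ray. This yields
\begin{equation}\label{energy}
\int_{r\leq R}W\Big(\big\lvert\D P+\tfrac\kappa rP\D r\big\rvert^2+UP^2\Big)dr\,dt=\int_{r=R}WVP\Big(\partial_rP+\frac\kappa rP\Big)dt.
\end{equation}
We have $W=O(r^{2-n})$, and $\kappa V$ is bounded, so the right hand side is $O(R^{5/4-n})$. Since $U>0$ by Lemma \ref{lempos}, it follows that $P\equiv0$. Now Lemma \ref{lemids} shows $h=\Lie_\xi g$, and Lemma \ref{lemgauge} shows $h=0$.
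\end{proof}

\begin{lemma}\label{lemdipole}
If $\lambda>0$ and $A=0$, then $h=0$.
\end{lemma}

\begin{proof}
Here $K=1$, $\lambda=n$, $\D^2_\gamma Y=-Y\gamma$, and $r^{n-1}H$ equals the positive constant $G=n(n+1)m$. As $b=0$, the field $\xi$ in \eqref{rwgauge} and the coefficients $k,w$ of $h-\Lie_\xi g$ are $O(r^{1-\delta})$.

For a smooth function $f$ on $B$, let $\xi_f=f\D^\gamma Y-Yr^2\D f$. Then $\Lie_{\xi_f}g$ has the form \eqref{rw}, with
\begin{equation}
k_f=-\Lie_{r^2\D f}\,\bg,\qquad w_f=-(f+rV\partial_rf).
\end{equation}
Let $P_f$ be its master function. By \eqref{id2}, $F=P_f+Gf$ satisfies $F+rV\partial_rF=0$. A nonzero solution of this equation is unbounded as $r\to s$, so $P_f=-Gf$. Choose $f=-P/G$. Lemma \ref{lemids}, applied to the difference, then gives $k=k_f$ and $w=w_f$. Thus $h=\Lie_{\xi+\xi_f}g$.

It remains to estimate $\xi_f$. With $e_t=V^{-1/2}\partial_t$ we have
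\begin{equation*}
k(e_t,e_t)=-2r^2\Big(\frac{\partial_t^2f}{V}+\frac{V'}{2}\partial_rf\Big)=-\frac{2r^2}{V}\Big(\partial_t^2f-\frac{V'}{2r}(f+w)\Big).
\end{equation*}
So $\partial_t^2f-\frac{V'}{2r}f=O(r^{1-\delta})$. Since $V'/2r\geq1$ is bounded, the maximum principle on each circle $\{r=R\}$ shows that $f$, and hence also $\partial_t^2f$ and $\partial_tf$, is $O(r^{1-\delta})$. Moreover, $\partial_rf=-(f+w)/rV=O(r^{-2-\delta})$. Consequently $\abs{\xi_f}=O(r^{2-\delta})$, and Lemma \ref{lemgauge} applies.
\end{proof}

\begin{lemma}\label{lemmono}
The modes with $\lambda=0$ in the kernel form a space of dimension at most one. It is trivial unless $K=1$ and $s=s_c$.
\end{lemma}

\begin{proof}
We have $h=k+2wr^2\gamma$ and $\dot\Ein=0$. By \eqref{massid}, $\dot M$ is constant. To first order in $\eps$, the Hessian of $\rho$ is a multiple of the metric. So the vector field $N$, obtained by rotating $\D\rho$ through a right angle, is a Killing field of the warped product to first order. We choose the orientation such that $N=\partial_t$ at $\eps=0$. Then
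\begin{equation}\label{Ndot}
\Lie_{\partial_t}h=-\Lie_{\dot N}g,\qquad \dot N=\ast\D(rw)-\tfrac12T\partial_t=O(r^{1-\delta}).
\end{equation}
The tensor $\Lie_{\partial_t}h$ lies in the kernel, so it vanishes by Lemma \ref{lemgauge}. Hence $h$ is independent of $t$, and $\dot N=((rw)'-\tfrac12T)\partial_t$ is a Killing field. Its coefficient must be constant. As the coefficient tends to zero, $\dot N=0$.

Let $o$ be the origin of $B$. By rotational symmetry, $\D\rho$ vanishes at $o$ for all $\eps$, and the linearization of $N$ at $o$ has determinant $\tfrac14(\Lap\rho)^2$. So $\dot N=0$ implies $(\Lap\rho)^{\textstyle\cdot}(o)=0$. At $o$ we also have $2M=\rho^{n-1}(K+\rho^2)$. The second formula in \eqref{massid} therefore shows that $\Lap\rho=(n+1)\rho+(n-1)K/\rho$ at $o$, to first order in $\eps$. We conclude that
\begin{equation}
\big((n+1)s^2-(n-1)K\big)\,w(o)=0.
\end{equation}
It now suffices to show that $w(o)=0$ implies $h=0$.

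If $w(o)=0$, then $\dot M=0$, and $\xi=rw\partial_r=(rw/V)\D r$ is a smooth vector field of size $O(r^{-\delta})$. The tensor $h-\Lie_\xi g=\hat k$ is horizontal, and its variations $\dot M$ and $\dot N$ still vanish. By \eqref{Mdot} and \eqref{Ndot}, this means $\hat k(\D r,\D r)=0$ and $\tr\hat k=0$. Finally, the 1-form $h(\partial_t,\cdot)$ is divergence free, so its flux through each level set of $r$ is zero. This gives $\hat k(\partial_r,\partial_t)=h(\partial_r,\partial_t)=0$. Hence $h=\Lie_\xi g$, and $h=0$ by Lemma \ref{lemgauge}.
\end{proof}

\section{The index}\label{secindex}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lemspec}, the index of $g_s$ is finite, and it is constant on every interval of radii on which $g_s$ is nondegenerate.

Assume \eqref{linkcond}. By Lemmas \ref{lemtensor}, \ref{lemvector} and \ref{lemgeneric}--\ref{lemmono}, the metric $g_s$ is nondegenerate unless $K=1$ and $s=s_c$, and in that case the nullity is at most one. Lemma \ref{lemlarge} shows that the index is zero for large $s$. So the index and the nullity both vanish for all admissible $s$ if $K\leq0$, and for all $s>s_c$ if $K=1$. Since the essential spectrum lies in $[n,\infty)$, these metrics are strictly stable.

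Now let $K=1$, and let $E_1(s)\leq E_2(s)$ be the two lowest min-max values of $Q$. By continuity $E_1(s_c)\geq0$. As the nullity is at most one, $E_2(s_c)>0$. Thus the index is at most one for $s$ slightly below $s_c$. It is constant on $(0,s_c)$, and positive for small $s$ by Lemma \ref{lemsmall}. Hence it equals one on $(0,s_c)$. Letting $s\nearrow s_c$ gives $E_1(s_c)=0$, so the nullity at $s_c$ is exactly one.

If $K=1$ and \eqref{linkcond} fails, then the index tends to infinity as $s\to0$ by Lemma \ref{lemtensor}. It is therefore not constant on any interval $(0,\eps)$, and every such interval contains a degenerate radius.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\gamma$ has constant curvature $K$, then $\Riem_\gamma(\chi,\chi)=-K\abs{\chi}^2$ for traceless $\chi$. This gives $\nu(\Sigma)\geq0$ for $K\geq0$. For $K=-1$, Koiso's inequality on $\Sigma$ gives $\nu(\Sigma)\geq n-2\geq0$. So \eqref{linkcond} holds, and Theorem \ref{thm2} applies.
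\end{proof}

\section{Mode stability}\label{seclor}

Consider the Lorentzian metric $g=-Vdt^2+dr^2/V+r^2\gamma$ on one of the following static regions.
\begin{itemize}
\item Anti-de Sitter: $\sigma=1$, the function $V$ is as in \eqref{kottler}, and $r>s$.
\item De Sitter: $\sigma=-1$, $K=1$, $m>0$, and $s<r<s'$, where $s<s'$ are simple positive zeros of $V$.
\end{itemize}
Let $dr_*=dr/V$. By a \emph{growing scalar mode} we mean a complex solution \eqref{smode} of the linearized Einstein equation with the following properties.
\begin{itemize}
\item It satisfies $\Lie_{\partial_t}h=\zeta h$ with $\operatorname{Re}\zeta>0$.
\item Its coefficients extend smoothly to the future horizons, that is, to $r=s$ in the coordinates $(t+r_*,r)$ and, if $\sigma=-1$, to $r=s'$ in the coordinates $(t-r_*,r)$.
\item If $\sigma=1$, then its coefficients and their first derivatives satisfy \eqref{decay} on $\{t=0\}$, in a static orthonormal frame.
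\end{itemize}
The last condition is slightly weaker than the usual fall-off $O(r^{-n-1})$ of variations that fix the conformal boundary. On the round sphere we have $\lambda=l(l+n-1)\geq2n+2$ for $l\geq2$. So the following statement contains Theorem \ref{thm3}.

\begin{theorem}
Suppose that $\lambda>\max(0,nK)$, and in the de Sitter case that $\lambda\geq2n$. Then every growing scalar mode equals $\Lie_\xi g$, with $\xi$ given by \eqref{rwgauge}.
\end{theorem}

\begin{proof}
The master function of $h-\Lie_\xi g$ has the form $P=e^{\zeta t}f(r)$. It is obtained from the coefficients of $h$ by covariant operations on $B$, so it is smooth up to the future horizons. Hence $f$ and $Vf'$ are $O(e^{-\operatorname{Re}\zeta\,\abs{r_*}})$ at each horizon. If $\sigma=1$, then \eqref{Pode} holds at $t=0$, so $f$ is bounded and $f'=O(r^{-11/4})$ as $r\to\infty$. Equation \eqref{master} becomes
\begin{equation*}
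(WVf')'=W\Big(\frac{\zeta^2}{V}+\frac{\lambda p}{nr^2}\Big)f.
\end{equation*}
We multiply by $\bar f$, integrate over the static region, and apply Theorem \ref{thmhardy}. The boundary term $WV\bar f(f'+\kappa f/r)$ tends to zero at both ends, and $\int W\abs{f}^2dr_*<\infty$. Therefore
\begin{equation}
\zeta^2\int W\abs{f}^2\,dr_*+\int W\Big(V\Big\lvert f'+\frac\kappa rf\Big\rvert^2+U\abs{f}^2\Big)dr=0.
\end{equation}
By Lemma \ref{lempos} we have $U>0$. If $f\not\equiv0$, then $\zeta^2$ is a negative real number, which contradicts $\operatorname{Re}\zeta>0$. So $P\equiv0$, and Lemma \ref{lemids} gives $h=\Lie_\xi g$.
\end{proof}

Together with the results of \cite{KI1,IK1,KI2} on the tensor, vector and $l\leq1$ modes, this establishes mode stability of the uncharged Schwarzschild--(anti-)de Sitter black holes in all dimensions. It would be interesting to know for which charges the coupled master equations of \cite{KI2} admit a similar Hardy identity.

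\end{document}
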